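# A Cayley–Hamilton proof of Cooke's presentations for the four-punctured sphere and the punctured torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooke found presentations and PBW bases for the $U_q(\mathfrak{sl}_2)$-invariants of the moduli algebras of the four-punctured sphere and the punctured torus. We give a short proof, checkable by hand, for every $q$ that is not a root of unity. The relations follow from the $2\times2$ Cayley–Hamilton identity. The bases follow from leading terms and the Clebsch–Gordan rule. We use no computer algebra, diamond lemma, Hilbert series, skein theory or classical invariant theory.

## 1. The theorems

### 1.1 Setting

Let $q\in\mathbb C^\times$ be not a root of unity, and put
$$p=q^{-2},\qquad \lambda=q-q^{-1}.$$
Let $V_n$ be the simple type 1 module of $U=U_q(\mathfrak{sl}_2)$ of dimension $n+1$. Recall that $V_n^*\cong V_n$ and that $V_m\otimes V_n\cong V_{m+n}\oplus V_{m+n-2}\oplus\dots\oplus V_{|m-n|}$ (the Clebsch–Gordan rule).

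For a $2\times 2$ matrix $M=(m_{ij})$ over an algebra, put
$$\langle M\rangle=\operatorname{tr}_qM=m_{11}+p\,m_{22},\qquad {\det}_qM=m_{11}m_{22}-q^2m_{12}m_{21},$$
$$M_2=\begin{pmatrix}M&0\\0&M\end{pmatrix},\qquad 
\sigma=\begin{pmatrix}q&0&0&0\\0&\lambda&1&0\\0&1&0&0\\0&0&0&q\end{pmatrix}.$$
We identify an element of the algebra with the corresponding scalar matrix. Call $M$ *unimodular* if
$$\sigma M_2\sigma M_2=M_2\sigma M_2\sigma\quad\text{and}\quad{\det}_qM=1.\tag{1}$$
Write $M\prec N$ if
$$N_2\sigma M_2=\sigma M_2\sigma^{-1}N_2\sigma .\tag{2}$$

Like Cooke [C], we start from the standard description of the moduli algebras ([BBJ, Theorem 5.14 and §6]; see [F, §2.3] for the matrix form).

**(M1)** The reflection equation algebra $\mathcal O$ is generated by the entries of one matrix, subject to (1). It is the coend $\bigoplus_{n\ge0}V_n^*\otimes V_n$, with product induced by the tensor product of modules. Thus products of at most $N$ generators span the summands with $n\le N$.

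**(M2)** The algebra $\mathcal L_{0,4}$ is generated by three copies of $\mathcal O$, with matrices $A,B,C$, subject to $A\prec B$, $A\prec C$ and $B\prec C$. The algebra $\mathcal L_{1,1}$ is generated by two copies, with matrices $A,B$, subject to
$$B_2\sigma A_2=q^{-1}\sigma A_2\sigma B_2\sigma .\tag{3}$$
Both are $U$-module algebras. Multiplication in alphabetical order gives $U$-module isomorphisms $\mathcal O^{\otimes3}\to\mathcal L_{0,4}$ and $\mathcal O^{\otimes2}\to\mathcal L_{1,1}$.

Let $\mathcal A_{0,4}$ and $\mathcal A_{1,1}$ be the subalgebras of invariants.

The action on each generating matrix is the conjugation $h\cdot M=\rho(Sh_{(1)})M\rho(h_{(2)})$, where $\rho$ is the two-dimensional representation. This formula passes to products of matrices. Explicitly, $K$ multiplies $m_{ij}$ by $q^{2(j-i)}$, and the other two generators of $U$ send $(m_{11},m_{22})$ to $(q^{-1}m_{12},-qm_{12})$ and $(-pm_{21},m_{21})$. So $\langle M\rangle$ is invariant for every product $M$ of generating matrices.

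### 1.2 Statements

**Theorem A.** In $\mathcal L_{0,4}$ put
$$s=\langle A\rangle,\quad t=\langle B\rangle,\quad u=\langle C\rangle,\quad v=\langle ABC\rangle,$$
$$E=\langle AB\rangle,\quad F=\langle AC\rangle,\quad G=\langle BC\rangle,$$
and abbreviate $\alpha=st+uv$, $\beta=su+tv$, $\gamma=sv+tu$. The seven traces generate $\mathcal A_{0,4}$. The defining relations are that $s,t,u,v$ are central and
$$EF-pFE=(1-p)\gamma-(1-p^2)G,\tag{R1}$$
$$FG-pGF=(1-p)\alpha-(1-p^2)E,\tag{R2}$$
$$GE-pEG=(1-p)\beta-(1-p^2)F,\tag{R3}$$
$$\begin{aligned}EFG={}&-E^2-p^2F^2-G^2+\alpha E+p\beta F+\gamma G\\&-p(s^2+t^2+u^2+v^2)-stuv+p(1+p)^2.\end{aligned}\tag{R4}$$
The monomials
$$s^xt^yu^zE^lF^mG^nv^r\qquad\text{with } lmn=0\tag{4}$$
form a basis.

**Theorem B.** In $\mathcal L_{1,1}$ put $X=\langle A\rangle$, $Y=\langle B\rangle$, $Z=\langle AB\rangle$. These generate $\mathcal A_{1,1}$, with defining relations
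$$YX-q^{-1}XY=\lambda Z,\qquad XZ-q^{-1}ZX=q^{-3}\lambda Y,\qquad ZY-q^{-1}YZ=q^{-3}\lambda X.\tag{T}$$
The monomials $X^xY^yZ^z$ form a basis, and $\Lambda=q^3X^2+q^3Y^2+q^4Z^2-q^5XZY$ is central.

These are the two main theorems of [C]. One coefficient and some signs are misprinted there, as the appendix explains. The identifications in [C] with skein algebras, the spherical double affine Hecke algebra and the Teschner–Vartanov algebras are obtained from these theorems by comparing presentations.

### 1.3 Earlier proofs

I know of two routes to the full theorems.

1. **Cooke's proof [C].** It checks the relations by a long calculation, which is omitted. It builds two PBW bases of $\mathcal O$ by the diamond lemma, with computer assistance, and proves injectivity by leading terms. It applies the diamond lemma again to (R1)–(R4), resolving four infinite families of ambiguities. Finally it computes and compares Hilbert series.

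2. **The topological route.** Bullock and Przytycki [BP] presented the two skein algebras by resolving links and specialising to the commutative case. One combines this with the isomorphism between skein algebras and invariants of moduli algebras, established in various settings in [BFK, BR, C2, CL, F, GJS, BFR]. This is much more general, but it requires a Wilson loop map, stated skein algebras or skein categories.

There are also partial results. The Askey–Wilson relations for intermediate Casimir elements of $U^{\otimes3}$ are proved in [H], and by partial traces of $R$-matrices in [CVZ, Appendix B]. For transcendental $q$, Domokos and Lenagan [DL] deduce from classical invariant theory that quantum traces generate the invariants of tuples of braided matrices. They also give several $2\times2$ trace identities.

### 1.4 What is new

The contribution is the proof, which has two main points.

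* **The relations.** The scalar matrix $E$ equals $AB+p(AB)^{-1}$, and similarly for the other traces. Inserting one trace inside another gives each of (R1)–(R3) in two lines, and (R4) by three short evaluations. No cyclicity of the trace is needed. The relations (T) are just as quick.
* **The count.** The exponents $(l,m,n,r)$ in (4) correspond bijectively to integer triangles $(i,j,k)$. These index the invariants of the modules $V_{2i}\otimes V_{2j}\otimes V_{2k}$. Counting directly in the moduli algebra removes both the diamond lemma and the Hilbert series.

The only inputs are (M1), (M2) and the Clebsch–Gordan rule. Several ingredients are known, and we reprove them. These are the quantum Cayley–Hamilton identity [PS], the closure of the reflection equation under products and the centrality of single traces [KS, DL], and the generalized Weyl algebra structure of $\mathcal O$ (see [E]). The leading words in §4.2 are Cooke's. The trace calculus is modelled on the classical one of Fricke and Vogt (see [G]). The idea of obtaining the cubic relation from the product of two resolutions is in [BP].

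## 2. The Cayley–Hamilton identity

Let $\epsilon=(0,-q^{-1},1,0)^T$ and $e=\epsilon\epsilon^T$. Then
$$\sigma=q(1-e),\qquad\sigma^{-1}=q(p-e),\qquad eM_2e=\langle M\rangle e,\qquad e^2=(1+p)e .$$
Also, $M_2e=0$ or $eM_2=0$ forces $M=0$.

**Lemma 1.**

(a) If $M$ is unimodular, then $M$ is invertible and
$$M+pM^{-1}=\langle M\rangle.\tag{CH}$$
In particular, $\langle M\rangle$ commutes with the entries of $M$.

(b) If $M$ and $N$ are unimodular and $M\prec N$, then $MN$ is unimodular.

*Proof.* Put $\Xi_M=M_2\sigma M_2$. The first equation in (1) says that $\Xi_M$ commutes with $e$. Since $e$ has rank one, this means that $\Xi_Me=e\,\Xi_M=\delta e$ for some element $\delta$ of the algebra. This $\delta$ is the third coordinate of $\Xi_M\epsilon$, namely
$$(0,\,m_{11},\,0,\,qm_{12})\cdot(-q^{-1}m_{12},\,-q^{-1}m_{22},\,m_{11},\,m_{21})^T=-q^{-1}{\det}_qM .$$
So (1) is equivalent to
$$\Xi_Me=e\,\Xi_M=-q^{-1}e.\tag{5}$$
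Substituting $\sigma=q(1-e)$ in (5) gives $M^2-M\langle M\rangle+p=0=M^2-\langle M\rangle M+p$. This proves (a).

By (2), $\Xi_{MN}=\Xi_M\,\sigma^{-1}\,\Xi_N$. The three factors multiply $e$, on either side, by $-q^{-1}$, $-q$ and $-q^{-1}$. So $MN$ satisfies (5). ∎

For a $4\times4$ matrix $\Xi$ with $2\times2$ blocks $\Xi^{kl}$, put $\tau(\Xi)=\Xi^{11}+p\,\Xi^{22}$. Then
$$\tau(M_2\Xi N_2)=M\tau(\Xi)N,\qquad\tau(1)=1+p,\qquad\tau(e)=p.$$
Expanding $\sigma^{\pm1}$ in terms of $e$ gives, for every $M$,
$$\tau(\sigma^{-1}M_2\sigma)=\tau(\sigma M_2\sigma^{-1})=\langle M\rangle,\qquad\tau(\sigma M_2\sigma)=\langle M\rangle+q\lambda M.\tag{6}$$

**Lemma 2.** If $M\prec N$, then $\langle N\rangle$ commutes with $M$ and $\langle M\rangle$ commutes with $N$. The relation $\prec$ is preserved by products in either argument.

*Proof.* Equation (2) says that $M_2$ commutes with $\sigma^{-1}N_2\sigma$, or equivalently that $N_2$ commutes with $\sigma M_2\sigma^{-1}$. This gives the second claim. Applying $\tau$ gives the first. ∎

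## 3. The relations

### 3.1 The sphere

By Lemmas 1 and 2, (CH) holds for $A,B,C,AB,AC,BC$ and $D=ABC$. Moreover, $s,t,u$ are central in $\mathcal L_{0,4}$, the element $E$ commutes with $C$, and $G$ commutes with $A$. Put
$$G'=\langle ABA^{-1}C\rangle,\qquad E'=\langle AC^{-1}BC\rangle,\qquad F'=\langle ABCB^{-1}\rangle .$$
In each line below we substitute $E=AB+pB^{-1}A^{-1}$ or $G=BC+pC^{-1}B^{-1}$. We then apply (CH) to a single letter in each term:
$$\begin{aligned}
EF&=\langle EAC\rangle=\langle ABAC\rangle+p\langle B^{-1}C\rangle&&=(sv-pG')+(tu-G),\\
FE&=\langle AEC\rangle=\langle A^2BC\rangle+p\langle AB^{-1}A^{-1}C\rangle&&=(sv-pG)+(tu-G'),\\[3pt]
FG&=\langle ACG\rangle=\langle ACBC\rangle+p\langle AB^{-1}\rangle&&=(uv-pE')+(st-E),\\
GF&=\langle AGC\rangle=\langle ABC^2\rangle+p\langle AC^{-1}B^{-1}C\rangle&&=(uv-pE)+(st-E'),\\[3pt]
GE&=\langle AGB\rangle=\langle ABCB\rangle+p\langle AC^{-1}\rangle&&=(tv-pF')+(su-F),\\
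EG&=\langle ABG\rangle=\langle AB^2C\rangle+p\langle ABC^{-1}B^{-1}\rangle&&=(tv-pF)+(su-F').
\end{aligned}$$
Eliminating the primed element from each pair of lines gives (R1)–(R3).

The element $E$ commutes with $AB$ and with $C$, hence with $D$. Likewise $G$ commutes with $D$, and so does $v$ by (CH). By (R3), so does $F$, because $p^2\neq1$. Taking traces shows that $v$ commutes with $E,F,G$.

It remains to prove (R4). The first line above gives
$$EFG=\gamma G-G^2-pG'G.\tag{7}$$
For unimodular $M$ write $\overline M=pM^{-1}=\langle M\rangle-M$. Then $\langle\overline M\rangle=p\langle M\rangle$ and $\overline M^{\,2}=\langle M\rangle\overline M-p$. Put $P=pABA^{-1}$. By (CH),
$$P=sAB-ABA=sAB-EA+\overline B,\qquad CG=CBC+\overline B=uBC+\overline B-\overline CBC .$$
Therefore
$$pG'G=\langle PCG\rangle=u\langle PBC\rangle+\langle P\overline B\rangle-\langle P\overline CBC\rangle.\tag{8}$$
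The formula for $P$, together with $\langle AB^2C\rangle=tv-pF$, gives the first two traces:
$$\langle PBC\rangle=s(tv-pF)-Ev+pu,$$
$$\langle P\overline B\rangle=ps^2-E(st-E)+pt^2-p(1+p).$$
For the third, since $F$ commutes with $D$,
$$P\overline CBC=p^2ABA^{-1}C^{-1}BC=D\,\overline{AC}^{\,2}D=D\,(F\,\overline{AC}-p)\,D=pF\,AB^2C-pD^2 .$$
Hence
$$\langle P\overline CBC\rangle=pF(tv-pF)-pv^2+p^2(1+p).$$
Substituting the three values in (8) gives
$$pG'G=E^2+p^2F^2-\alpha E-p\beta F+p(s^2+t^2+u^2+v^2)+stuv-p(1+p)^2 .$$
With (7), this is (R4).

### 3.2 The torus

Multiply (3) by $\sigma^{-1}$, once on the left and once on the right, and apply $\tau$ to each result. By (6),
$$YA-q^{-1}AY=\lambda AB=BX-q^{-1}XB.\tag{9}$$
Multiply the second equation on the left by $A$, and the first on the right by $B$. Since $A^2=XA-p$ and $B^2=BY-p$, we get
$$qXAB-ABX=p\lambda B,\qquad qABY-YAB=p\lambda A.\tag{10}$$
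The traces of (9) and (10) are the relations (T).

We next show that $\Lambda$ is central in the algebra defined by (T). These relations give $[X,ZY]=\lambda(q^{-3}Y^2-Z^2)$, so
$$[X,\Lambda]=q^6(XZ^2-pZ^2X)-q^3(Y^2X-pXY^2).$$
By (T) again, both terms equal $q^3\lambda(YZ+q^{-1}ZY)$. So $[X,\Lambda]=0$. Reversing all products and exchanging $X$ with $Y$ preserves (T) and $\Lambda$, so $[Y,\Lambda]=0$. Finally, $X$ and $Y$ generate, since $\lambda\ne0$.

## 4. Linear independence

### 4.1 Words and heights

A *letter* is an entry of $A$, $B$ or $C$, and a *word* is a product of letters. A word is *sorted* if its letters from $A$ come first, then those from $B$, then those from $C$.

The four blocks $\sigma^{kl}$ of $\sigma$ form a basis of the complex $2\times2$ matrices. The blocks of $N_2\sigma M_2$ are $N\sigma^{kl}M$, so their entries span all products of an entry of $N$ by an entry of $M$. Thus, by (2) or (3), *every word is a combination of sorted words with the same number of letters from each matrix.*

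Give the $(i,j)$ entry of each matrix the *weight* $j-i$. This grades $\mathcal O$, by the eigenspaces of $K$. The *height* of a word is the total weight of its letters from $A$, minus the total weight of its letters from $C$ (if any).

By (M2), the moduli algebra is the direct sum of the spans of the sorted words of each height. The *top term* of a nonzero element is its nonzero component of greatest height. Elements with linearly independent top terms are linearly independent. We write $q^*$ for an unspecified power of $q$.

**Lemma 3.** Let $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be the generating matrix of $\mathcal O$, and let $\theta=\langle M\rangle$. Put $w_g=b^g$ for $g\ge0$ and $w_g=c^{-g}$ for $g<0$.

(a) The elements $\theta^yw_gd^h$, with $y,h\ge0$ and $g\in\mathbb Z$, form a basis of $\mathcal O$.

(b) We have $c^lb^nd^r=w_{n-l}\,f$, where $f\in\mathbb C[\theta,d]$ has degree exactly $2\min(l,n)+r$ in $d$.

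*Proof.* The element $\theta$ is central, and $a=\theta-pd$. The entries of $M(\theta-M)=(\theta-M)M=p$ give
$$db=q^2bd,\qquad dc=q^{-2}cd,\qquad bc=p(\theta d-pd^2-1),\qquad cb=\theta d-d^2-p .$$
Repeated use of these relations proves (b). They also show that the elements in (a) with $y+|g|+h\le N$ span the same space as the words of length at most $N$. There are $\sum_{n\le N}(n+1)^2$ such elements. By (M1), this is the dimension of that space. ∎

### 4.2 The sphere

Call a triple $(i,j,k)$ of nonnegative integers a *triangle* if each entry is at most the sum of the other two.

**Lemma 4.** The formulas
$$i=l+m+r,\qquad j=l+n+r,\qquad k=m+n+r\tag{11}$$
define a bijection from the quadruples of nonnegative integers with $lmn=0$ to the triangles.

*Proof.* The formulas are equivalent to
$$i+j-k=2l+r,\qquad i+k-j=2m+r,\qquad j+k-i=2n+r .$$
The three left sides have the same parity, and they are all nonnegative exactly for triangles. The condition $lmn=0$ says that $r$ is their minimum. ∎

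**Proposition 5.** The monomials (4) are linearly independent in $\mathcal L_{0,4}$.

*Proof.* Let $(M,N)$ be one of the pairs $(A,B)$, $(A,C)$, $(B,C)$. By (2), $M$ commutes with each block of
$$\sigma^{-1}N_2\sigma=\left(\begin{array}{cc|cc}
n_{11}&q^{-1}\lambda n_{12}&q^{-1}n_{12}&0\\
0&n_{11}&0&qn_{12}\\\hline
qn_{21}&\lambda(n_{22}-n_{11})&n_{22}&-q\lambda n_{12}\\
0&q^{-1}n_{21}&0&n_{22}\end{array}\right).$$
The block $(k,l)$ is upper triangular with diagonal entries $q^*n_{kl}$. Its corner entry $n'$ is zero or has weight one more than $n_{kl}$. So
$$q^*n_{kl}m_{ij}-q^*m_{ij}n_{kl}=\delta_{j2}\,m_{i1}n'-\delta_{i1}\,n'm_{2j}.$$
In each word on the right, the letter from $M$ has smaller weight than $m_{ij}$, and the letter from $N$ has larger weight than $n_{kl}$. For all three pairs, these words therefore have smaller height than $m_{ij}n_{kl}$.

By induction on the height, among words of a fixed length, every word equals $q^*$ times its sorted rearrangement plus a combination of sorted words of smaller height. Here the rearrangement keeps the order of the letters within each matrix.

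Each of $E,F,G,v$ contains a unique word of greatest height. These words are, respectively,
$$a_{12}b_{21},\qquad a_{12}c_{21},\qquad b_{12}c_{21},\qquad a_{12}b_{22}c_{21}.$$
Multiplication by the central elements $s,t,u$ preserves heights. So, in the notation (11), the top term of (4) is
$$q^*\,(s^xa_{12}^i)\,(t^y\,b_{21}^lb_{12}^nb_{22}^r)\,(u^zc_{21}^k).$$
By Lemma 3(a), the outer factors are basis elements of $\mathcal O$, and they determine $x,i,z,k$. Fix these four numbers. By Lemma 4, the monomial is then determined by $y$ and $j$.

By Lemma 3(b), the middle factor is $t^yw_{k-i}f_j$, where $f_j\in\mathbb C[t,b_{22}]$ has degree $j-|k-i|$ in $b_{22}$. These degrees are distinct, so the $f_j$ are linearly independent over $\mathbb C[t]$. By Lemma 3(a) and (M2), the top terms are linearly independent. ∎

### 4.3 The torus

Put $\overline B=Y-B$ and $W=\langle A\overline B\rangle=XY-Z$.

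**Proposition 6.** The elements $X^xW^nY^y$ are linearly independent in $\mathcal L_{1,1}$.

*Proof.* By (T), $\lambda W=qXY-YX$. By (9) and (10),
$$WA-q^{-1}AW=\lambda^{-1}\big(qX(YA-q^{-1}AY)-(YA-q^{-1}AY)X\big)=qXAB-ABX=p\lambda B .$$
Moving $A$ past $W^n$ therefore gives
$$W^{n+1}=\langle W^nA\overline B\rangle=q^{-n}\langle AW^n\overline B\rangle+(\text{words with fewer than $n$ letters from }A).$$
The element $W^n$ is a combination of sorted words with $n$ letters from $A$, so its components have height at most $n$. Let $\omega_n$ be its component of height $n$.

Once $W^n$ is written in sorted words, so is $\langle AW^n\overline B\rangle$. Comparing components of height $n+1$ gives $\omega_{n+1}=-q^{-n}a_{12}\,\omega_n\,b_{21}$. Since $\omega_0=1$, the top term of $X^xW^nY^y$ is
$$\pm q^*(X^xa_{12}^n)(b_{21}^nY^y).$$
These are linearly independent by Lemma 3(a) and (M2). ∎

## 5. Counting, and the end of the proof

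For either surface, let $\mathcal L^{\le N}$ be the span of the words of length at most $N$, and let $\mathcal A^{\le N}$ be its space of invariants. The space $\mathcal L^{\le N}$ is spanned by its sorted words of length at most $N$, and $V_n^*\otimes V_n\cong\bigoplus_{x+i=n}V_{2i}$. So (M1) and (M2) give
$$\mathcal L_{0,4}^{\le N}\cong\bigoplus_{x+y+z+i+j+k\le N}V_{2i}\otimes V_{2j}\otimes V_{2k},\qquad
\mathcal L_{1,1}^{\le N}\cong\bigoplus_{x+y+i+j\le N}V_{2i}\otimes V_{2j},$$
where all indices are nonnegative integers.

**Proof of Theorem A.** By the Clebsch–Gordan rule, the invariants of $V_{2i}\otimes V_{2j}\otimes V_{2k}$ have dimension $1$ if $(i,j,k)$ is a triangle, and $0$ otherwise. The monomial (4) is a combination of words of length
$$x+y+z+2(l+m+n)+3r=x+y+z+i+j+k .$$
By Lemma 4, the number of monomials (4) for which this length is at most $N$ equals $\dim\mathcal A_{0,4}^{\le N}$. They are invariant, and independent by Proposition 5. Hence the monomials (4) form a basis of $\mathcal A_{0,4}$.

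Let $\mathcal B$ be the abstract algebra with the stated presentation. By §3.1 there is a homomorphism $\mathcal B\to\mathcal A_{0,4}$. Consider products of $E,F,G$ in $\mathcal B$, with coefficients in $\mathbb C[s,t,u,v]$. Modulo products with fewer factors, (R1)–(R3) let us reorder the factors up to a power of $q$. Then (R4) removes any product in which all three of $E,F,G$ occur.

By induction on the number of factors, the monomials (4) span $\mathcal B$. The homomorphism takes this spanning family to a basis, so it is an isomorphism. ∎

**Proof of Theorem B.** The invariants of $V_{2i}\otimes V_{2j}$ have dimension $\delta_{ij}$. So $\dim\mathcal A_{1,1}^{\le N}$ is the number of triples $(x,y,n)$ with $x+y+2n\le N$. By Proposition 6, the corresponding elements $X^xW^nY^y$ form a basis of $\mathcal A_{1,1}^{\le N}$.

Give $X,Y,Z$ the degrees $1,1,2$. The relations (T) reorder a product of these generators, up to a power of $q$, modulo products with fewer factors and no larger degree. So the monomials $X^xY^yZ^z$ span the abstract algebra defined by (T).

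Since $W=XY-Z$ has degree $2$, the same reordering shows that the monomials with $x+y+2z\le N$ span $\mathcal A_{1,1}^{\le N}$. Their number is the dimension, so they form a basis. The homomorphism given by §3.2 thus takes a spanning family to a basis, and is an isomorphism. Centrality of $\Lambda$ was shown in §3.2. ∎

## Appendix. Comparison with the formulas printed in [C]

**The sphere.** Relations (R1)–(R3) are rearrangements of those in [C, §2.3]. The introduction of [C] misprints the relation for $GE$.

In (R4), the coefficient of $s^2+t^2+u^2+v^2$ is $-q^{-2}$. This is the value used in [C, §3.1], although the statement of the theorem prints $-q^{-4}$. The value $-q^{-2}$ is forced. Indeed, $A=B=C=1$ satisfies (1) and (2), and sends all seven traces to $1+p$. Substituting in (R4) then determines this coefficient.

**The torus.** The crossing relation printed in [C] for linked handles repeats the one for unlinked handles, which would make $X$ central. We use the standard linked relation (3), with the $SL_2$ normalisation $q^{-1/2}\sigma$ of the braiding. It is the relation of [F, §2.3], whose matrices $B,A$ are our $A,B$.

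The last two relations of (T) are printed in [C] with the opposite sign. Those signs correspond to $\det_q=-1$, that is, to the matrices $\sqrt{-1}\,A$ and $\sqrt{-1}\,B$. By Theorem B, the printed presentation and basis hold verbatim for the generators
$$\sqrt{-1}\,X,\qquad\sqrt{-1}\,Y,\qquad-Z$$
of $\mathcal A_{1,1}$. Cooke's central element $L$ is then $-\Lambda-\lambda$.

## References

[BBJ] D. Ben-Zvi, A. Brochier, D. Jordan, *Integrating quantum groups over surfaces*, J. Topol. 11 (2018); arXiv:1501.04652.

[BFK] D. Bullock, C. Frohman, J. Kania-Bartoszyńska, *Topological interpretations of lattice gauge field theory*, Comm. Math. Phys. 198 (1998).

[BFR] S. Baseilhac, M. Faitg, P. Roche, *Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras*, arXiv:2302.00396.

[BP] D. Bullock, J. H. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000); arXiv:math/9902117.

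[BR] S. Baseilhac, P. Roche, *Unrestricted quantum moduli algebras. I. The case of punctured spheres*, arXiv:1912.02440.

[C] J. Cooke, *Kauffman skein algebras and quantum Teichmüller spaces via factorisation homology*, arXiv:1811.09293.

[C2] J. Cooke, *Excision of skein categories and factorisation homology*, arXiv:1910.02630.

[CL] F. Costantino, T. T. Q. Lê, *Stated skein algebras of surfaces*, J. Eur. Math. Soc. 24 (2022).

[CVZ] N. Crampé, L. Vinet, M. Zaimi, *Chern–Simons theory, link invariants and the Askey–Wilson algebra*, arXiv:2204.12387.

[DL] M. Domokos, T. H. Lenagan, *Quantized trace rings*, arXiv:math/0407053.

[E] E. Ebrahim, *The prime spectrum and representation theory of the $2\times2$ reflection equation algebra*, arXiv:1801.05369.

[F] M. Faitg, *Holonomy and (stated) skein algebras in combinatorial quantization*, arXiv:2003.08992.

[G] W. M. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, arXiv:0901.1404.

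[GJS] S. Gunningham, D. Jordan, P. Safronov, *The finiteness conjecture for skein modules*, Invent. Math. 232 (2023).

[H] H.-W. Huang, *An embedding of the universal Askey–Wilson algebra into $U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)$*, arXiv:1611.02130.

[KS] P. P. Kulish, R. Sasaki, *Covariance properties of reflection equation algebras*, Progr. Theoret. Phys. 89 (1993).

[PS] P. N. Pyatov, P. A. Saponov, *Characteristic relations for quantum matrices*, J. Phys. A 28 (1995).
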